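\documentclass[11pt, twoside]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}

\makeatletter\@addtoreset{equation}{subsection}\makeatother
\renewcommand{\theequation}{\thesubsection.\arabic{equation}}

\begin{document}

\thispagestyle{empty}
\begin{center}
{\Large\textbf{Multiplicities and log canonical thresholds\\[1mm]
on quartic threefolds and quintic fourfolds}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{7mm}

{\small\noindent\textbf{Abstract.} Cheltsov, Park and Won proved that the
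global log canonical threshold is at least $\frac79$ for a general quartic
threefold and at least $\frac56$ for a general quintic fourfold. We give one
short proof of both bounds. It also improves them to $\frac56$ and
$\frac{17}{20}$, respectively.}

\vspace{7mm}

\section{Introduction.}

The ground field is $\mathbb{C}$ throughout.

\subsection{Background and results.}

Let $B$ be an effective $\mathbb{Q}$-divisor on a smooth variety $V$ of
dimension $d$, and let $P$ be a point of its support. Two basic measures of the
singularity of $B$ at $P$ are the multiplicity $\mult_P(B)$ and the log
canonical threshold
$$
c_P(V,B)=\sup\left\{c\ \big|\ (V,cB)\text{ is log canonical at }P\right\}.
$$
They are related by the classical inequalities
$$
\frac{1}{\mult_P(B)}\leq c_P(V,B)\leq\frac{d}{\mult_P(B)}.
$$
We show that anticanonical $\mathbb{Q}$-divisors on a smooth Fano hypersurface
of index one satisfy a much stronger form of the left inequality. Write
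$c(V,B)$ for the minimum of $c_P(V,B)$ over all $P$.

\begin{definition}
The global log canonical threshold of a smooth Fano variety $X$ is
$$
\lct(X)=\inf\left\{c\left(X,\tfrac1mR\right)\ \Big|\ m\geq1,\
R\in|-mK_X|\right\}.
$$
\end{definition}

\begin{example}\label{example:known}
Every smooth hypersurface $X\subset\mathbb{P}^n$ of degree $n\geq4$ satisfies
$\lct(X)\geq\frac{n-1}{n}$, and equality holds if some hyperplane section of
$X$ is a cone (see \cite{Ch01}, \cite{ChPa02} and \cite{dFEM03}). For
$n\geq6$, Pukhlikov proved that a general $X$ has $\lct(X)=1$ (see
\cite[Theorem~2]{Pu05}).
\end{example}

Cheltsov, Park and Won conjectured that the last equality extends to $n=4$ and
$n=5$. The main theorem of their paper is the following estimate.

\begin{theorem}[\cite{CPW14}]\label{theorem:CPW}
A general quartic $X\subset\mathbb{P}^4$ satisfies $\lct(X)\geq\frac79$, and a
general quintic $X\subset\mathbb{P}^5$ satisfies $\lct(X)\geq\frac56$.
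\end{theorem}

For quartics, their proof runs through eleven configurations of plane sections.
For quintics, it uses hypertangent linear systems and about a dozen generality
conditions on surface sections and the lines they contain. We know of no other
proof in the literature.

We deduce Theorem~\ref{theorem:CPW} from an inequality that holds for every
smooth hypersurface. For a point $P\in X$, let $T_P$ be the divisor cut on $X$
by the tangent hyperplane at $P$, so that $2\leq\mult_P(T_P)\leq n$.

\begin{theorem}\label{theorem:main}
Suppose that $X\subset\mathbb{P}^n$ is a smooth hypersurface of degree
$n\geq4$. Let $\mu\geq\frac n2$ be a rational number such that
$\mult_P(T_P)\leq\mu$ for every $P\in X$. Then
$$
\lct(X)\geq\frac{1}{n-1}\left(n-2+\frac1\mu\right).
$$
\end{theorem}

The value $\mu=n$ is always allowed and gives the bound $\frac{n-1}{n}$ of
Example~\ref{example:known}. The value $\mu=3$ gives exactly the two constants
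of Theorem~\ref{theorem:CPW}. For a general hypersurface one can take
$\mu=\frac n2$.

\begin{corollary}\label{corollary:main}
Let $X$ be a smooth quartic threefold or a smooth quintic fourfold.
\begin{enumerate}
\item If $\mult_P(T_P)\leq3$ for every $P\in X$, then $\lct(X)\geq\frac79$ for
the quartic and $\lct(X)\geq\frac56$ for the quintic.
\item If $\mult_P(T_P)=2$ for every $P\in X$, then $\lct(X)\geq\frac56$ for the
quartic and $\lct(X)\geq\frac{17}{20}$ for the quintic.
\end{enumerate}
A general $X$ satisfies both hypotheses.
\end{corollary}

In \cite{CPW14}, Theorem~\ref{theorem:CPW} is used to produce
K\"ahler--Einstein metrics through the criterion $\lct(X)>\frac{n-1}{n}$ (see
\cite{Ti87} and \cite{DeKo01}). Theorem~\ref{theorem:main} with $\mu=n-1$
verifies this criterion whenever no hyperplane section of $X$ is a cone. The
metrics themselves are now known to exist for all smooth $X$, by work of Fujita
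\cite{Fu19}.

The proof of Theorem~\ref{theorem:main} adds two inequalities. For
$D=\frac1mR$ with $R\in|-mK_X|$, and for a divisor $E$ over $X$ whose center is
a point $P$ and whose log discrepancy is $A(E)$, we show that
\begin{align}
\ord_E(D)-\ord_E(\mathfrak{m}_P)&\leq A(E),\label{equation:global}\\
\tfrac1\mu\ord_E(D)+(n-2)\ord_E(\mathfrak{m}_P)&\leq A(E).\label{equation:local}
\end{align}
Eliminating $\ord_E(\mathfrak{m}_P)$ gives the theorem.

Neither inequality is new. The first comes from Nadel vanishing and Pukhlikov's
bound for multiplicities along curves \cite{Pu95}, which we reprove in the
Appendix. The method of estimating thresholds through the colength of a
multiplier ideal is taken from Zhuang \cite{Zh20}, and a related argument
appears in \cite{StZh19}. Combined with the inequality
$(n-1)\ord_E(\mathfrak{m}_P)\leq A(E)$, it yields $\frac{n-1}{n}$. The second
is an Izumi-type inequality that follows from inversion of adjunction (compare
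\cite{Zh18}). To apply it we bound $\mult_P(D)$ by intersecting $D$ with $T_P$,
as in \cite{Pu05} and \cite{CPW14}. Our contribution is to pair
\eqref{equation:global} with \eqref{equation:local}, which makes the study of
lines, of linear sections of codimension two and of higher hypertangent systems
unnecessary.

\section{Threshold and multiplicity on a Fano hypersurface}

\subsection{Log pairs on a smooth variety.}

Let $V$ be a smooth variety and $B$ an effective $\mathbb{Q}$-divisor on it. A
\emph{divisor over} $V$ is a prime divisor $E$ on a smooth variety $W$ with a
proper birational morphism $W\to V$. Its image in $V$ is its \emph{center}, and
its log discrepancy is $A(E)=1+\ord_E(K_{W/V})\geq1$. The log pair $(V,B)$ is
log canonical at a point $P$ if $\ord_E(B)\leq A(E)$ for every $E$ whose center
contains $P$. The multiplier ideal $\mathcal{J}(B)\subset\mathcal{O}_V$ is the
coherent ideal sheaf whose stalk at $P$ consists of the germs $f$ such that
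\begin{equation}\label{equation:multiplier}
\ord_E(B)-\ord_E(f)<A(E)
\end{equation}
for every such $E$. We write $\mathfrak{m}_P$ for the maximal ideal of
$\mathcal{O}_{V,P}$, and $\ord_E(\mathfrak{m}_P)$ for the minimum of
$\ord_E(f)$ over $f\in\mathfrak{m}_P$.

We use the following special cases of two standard theorems.

\begin{theorem}[{Inversion of adjunction, \cite[Theorem~5.50]{KoMo98}}]
\label{theorem:adjunction}
Let $S\subset V$ be a smooth prime divisor not contained in $\Supp(B)$, and let
$P\in S$. If $(S,B|_S)$ is log canonical at $P$, then so is $(V,S+B)$.
\end{theorem}

\begin{theorem}[{Nadel vanishing, \cite[Theorem~9.4.8]{La04}}]
\label{theorem:Nadel}
If $V$ is projective and $-(K_V+B)$ is ample, then $H^1(V,\mathcal{J}(B))=0$.
\end{theorem}

\begin{lemma}\label{lemma:local}
Put $d=\dim V$ and suppose that $\mult_P(B)\leq1$. Then $(V,B)$ is log
canonical at $P$, and every divisor $E$ over $V$ with center $P$ satisfies
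$$
\ord_E(B)+(d-1)\ord_E(\mathfrak{m}_P)\leq A(E).
$$
\end{lemma}

\begin{proof}
We work in a neighborhood of $P$. Choose smooth divisors $S_1,\ldots,S_{d-1}$
through $P$ that meet transversally in a curve $Z$ whose tangent line at $P$ is
not contained in the tangent cone of $\Supp(B)$. Then
$\mult_P(B|_Z)=\mult_P(B)\leq1$, so $(Z,B|_Z)$ is log canonical at $P$. Apply
Theorem~\ref{theorem:adjunction} to each inclusion in the chain
$$
Z=S_1\cap\cdots\cap S_{d-1}\subset\cdots\subset S_1\cap S_2\subset S_1\subset V.
$$
It shows that $(V,B+S_1+\cdots+S_{d-1})$ is log canonical at $P$. Both
assertions follow, because $\ord_E(S_i)\geq\ord_E(\mathfrak{m}_P)$ for each
$i$.
\end{proof}

\subsection{Smooth hypersurface of degree $n$ in $\mathbb{P}^n$.}
\label{subsection:smooth}

Fix a smooth hypersurface $X\subset\mathbb{P}^n$ of degree $n\geq4$ and a
hyperplane section $H$ of it. Then $-K_X\sim H$. By the Lefschetz theorem, $H$
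generates $\operatorname{Pic}(X)$, so every hyperplane section of $X$ is a
prime divisor. Fix also an integer $m\geq1$ and a divisor $R\in|mH|$, and put
$D=\frac1mR$.

\begin{lemma}[{Pukhlikov \cite{Pu95}}]\label{lemma:finite}
There are only finitely many points $P\in X$ with $\mult_P(D)>1$.
\end{lemma}

\begin{proof}
A proof is included in the Appendix.
\end{proof}

By Lemmas~\ref{lemma:local} and~\ref{lemma:finite}, the log pair $(X,D)$ is log
canonical outside a finite set.

\begin{lemma}\label{lemma:global}
If $E$ is a divisor over $X$ whose center is a point $P$, then
$$
\ord_E(D)-\ord_E(\mathfrak{m}_P)\leq A(E).
$$
\end{lemma}

\begin{proof}
Take a rational number $c$ with $0<c<1$ and put $\mathcal{J}=\mathcal{J}(cD)$.
This ideal is trivial wherever $(X,D)$ is log canonical, so
$\mathcal{O}_X/\mathcal{J}$ has finite support. The divisor
$-(K_X+cD)\equiv(1-c)H$ is ample. By Theorem~\ref{theorem:Nadel}, the map
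$$
\mathbb{C}=H^0(X,\mathcal{O}_X)\longrightarrow H^0(X,\mathcal{O}_X/\mathcal{J})
$$
is surjective. Thus $\mathcal{O}_X/\mathcal{J}$ has length at most one, and the
stalk of $\mathcal{J}$ at $P$ contains $\mathfrak{m}_P$. Now
\eqref{equation:multiplier} gives
$c\ord_E(D)-\ord_E(\mathfrak{m}_P)<A(E)$. Let $c$ tend to $1$.
\end{proof}

\begin{lemma}\label{lemma:multiplicity}
For every $P\in X$ we have
$\mult_P(D)\leq\max\left\{\frac n2,\ \mult_P(T_P)\right\}$.
\end{lemma}

\begin{proof}
Write $D=aT_P+\Delta$, where $\Delta\equiv(1-a)H$ is effective and does not
contain $T_P$ in its support. Then $0\leq a\leq1$. General hyperplane sections
$H_1,\ldots,H_{n-3}$ through $P$ cut $T_P\cap\Supp(\Delta)$ in a finite set.
Hence
$$
n(1-a)=T_P\cdot\Delta\cdot H_1\cdots H_{n-3}
\geq\mult_P(T_P)\mult_P(\Delta)\geq2\mult_P(\Delta).
$$
It follows that $\mult_P(D)\leq a\mult_P(T_P)+(1-a)\frac n2$.
\end{proof}

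\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Put $\lambda=\frac{1}{n-1}\left(n-2+\frac1\mu\right)$, so that $\lambda<1$. We
must show that $\lambda\ord_E(D)\leq A(E)$ for every divisor $E$ over $X$. This
holds if the center of $E$ has positive dimension, since $(X,D)$ is log
canonical outside a finite set.

Suppose that the center of $E$ is a point $P$. Then \eqref{equation:global} is
Lemma~\ref{lemma:global}. By Lemma~\ref{lemma:multiplicity} we have
$\mult_P(D)\leq\mu$, so Lemma~\ref{lemma:local} with $B=\frac1\mu D$ and
$d=n-1$ gives \eqref{equation:local}. Multiplying \eqref{equation:global} by
$n-2$ and adding \eqref{equation:local}, we obtain
\[
\left(n-2+\frac1\mu\right)\ord_E(D)\leq(n-1)A(E).\qedhere
\]
\end{proof}

\subsection{General quartic and general quintic.}

Only one generality condition is needed.

\begin{lemma}\label{lemma:general}
If $X\subset\mathbb{P}^n$ is a general hypersurface of degree $n\geq4$, then
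$\mult_P(T_P)=2$ for every $P\in X$.
\end{lemma}

\begin{proof}
The pairs $(P,\Pi)$, where $\Pi\subset\mathbb{P}^n$ is a hyperplane and
$P\in\Pi$, form a variety of dimension $2n-1$. For a fixed pair, the forms $F$
of degree $n$ such that $F|_\Pi$ vanishes to order at least $3$ at $P$ make up
a linear subspace of codimension $\binom{n+1}{2}$. Indeed, this is the number
of monomials of degree at most $2$ in $n-1$ variables. Since
$\binom{n+1}{2}>2n-1$, a general $F$ lies in none of these subspaces.

Let $X=\{F=0\}$ be smooth, and let $\Pi$ be its tangent hyperplane at $P$. Both
$\mult_P(T_P)$ and the order of $F|_\Pi$ at $P$ equal the multiplicity of the
scheme $X\cap\Pi$ at $P$. For a general $F$ this number is therefore $2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:main} and
Theorem~\ref{theorem:CPW}]
Under the first hypothesis, Theorem~\ref{theorem:main} applies with $\mu=3$.
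For $n=4$ and $n=5$ it gives the lower bounds
$$
\frac13\left(2+\frac13\right)=\frac79
\qquad\text{and}\qquad
\frac14\left(3+\frac13\right)=\frac56.
$$
Under the second hypothesis, it applies with $\mu=\frac n2$ and gives
$$
\frac13\left(2+\frac12\right)=\frac56
\qquad\text{and}\qquad
\frac14\left(3+\frac25\right)=\frac{17}{20}.
$$
By Lemma~\ref{lemma:general}, both hypotheses hold for a general $X$.
\end{proof}

\section*{Appendix}

We prove Lemma~\ref{lemma:finite}, keeping the notation of
Section~\ref{subsection:smooth}. The argument is Pukhlikov's (see \cite{Pu95}
and \cite[Proposition~5]{Pu02}): one intersects $R$ with the residual curve cut
on $X$ by a general cone over a given curve.

\begin{proof}[Proof of Lemma~\ref{lemma:finite}]
The set of points where $R$ has multiplicity at least $m+1$ is closed. Suppose
that it contains an irreducible curve $C$, of degree $\delta$. Let
$\nu\colon\widetilde C\to C$ be the normalization, put
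$L=\nu^*\mathcal{O}_C(1)$, and fix a point $Q\in C$.

Let $F(z_0,\ldots,z_n)=0$ be the equation of $X$. For $p\in\mathbb{C}^{n+1}$,
put $F_p=\sum p_i\frac{\partial F}{\partial z_i}$. A general $p$ has the
following properties:
\begin{itemize}
\item[(a)] $F(p)\neq0$ and $F_p(Q)\neq0$;
\item[(b)] the section $\nu^*F_p$ of $L^{\otimes(n-1)}$ has $(n-1)\delta$
simple zeros;
\item[(c)] the line through $Q$ and $[p]$ meets $\Supp(R)$ only at $Q$.
\end{itemize}
Indeed, the partial derivatives of $F$ have no common zero on $X$. This gives
(a) and, by Bertini's theorem, (b). Property (c) holds because the lines
joining $Q$ to the other points of $\Supp(R)$ sweep out a set of dimension at
most $n-1$.

Write $F(z+tp)=F(z)+t\,\Phi(z,t)$, where
$$
\Phi(z,t)=F_p(z)+\cdots+F(p)\,t^{n-1}
$$
is homogeneous of degree $n-1$ in $(z,t)$. Let
$\sigma\colon Y\to\widetilde C$ be the total space of $L$. We regard
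$z_0,\ldots,z_n$ and the fiber coordinate $t$ as sections of $\sigma^*L$. Since
$F(p)\neq0$, the curve $\Gamma=\{\Phi=0\}\subset Y$ is finite and flat of
degree $n-1$ over $\widetilde C$. The sections $z_i+tp_i$ have no common zero
because $[p]\notin C$, and $F(z+tp)$ vanishes on $\Gamma$. They therefore
define a morphism $\varphi\colon\Gamma\to X$, and
$\varphi^*\mathcal{O}_X(1)=\sigma^*L|_\Gamma$ has degree $(n-1)\delta$.

Every component of $\Gamma$ contains a point lying over $Q$. At such a point
$t\neq0$ by (a), so its image under $\varphi$ lies outside $\Supp(R)$ by (c).
Hence $\varphi^*R$ is an effective Cartier divisor on $\Gamma$, of degree
$m(n-1)\delta$.

By (b), the curve $\Gamma$ meets the zero section $\{t=0\}$ in $(n-1)\delta$
distinct points and is smooth at each of them. The morphism $\varphi$ sends
these points into $C$, so $\varphi^*R$ has multiplicity at least $m+1$ at each
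one. Thus $m(n-1)\delta\geq(m+1)(n-1)\delta$, which is impossible.
\end{proof}

\end{document}
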